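\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\eps}{\varepsilon}

\title{The approximation threshold of path-breadth,\\ and new bounds for path-length and tree-breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{path-length} and the \emph{path-breadth} of a graph measure how small the diameter and the radius of the bags can be made in a path decomposition. \emph{Tree-breadth} is the analogue of path-breadth for tree decompositions.
Breadth-first layerings approximate these three parameters within factors $2$, $3$ and $3$.
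Ducoffe, Legay and Nisse proved that factors below $3/2$, $2$ and $2$ are NP-hard to achieve, and asked whether these lower bounds can be matched.
We show that the approximation threshold of path-breadth is exactly $2$, by giving a $(2+\eps)$-approximation algorithm that runs in time $2^{O(1/\eps)}n^{O(1)}$.
For path-length the answer is negative: it is NP-hard to distinguish path-length at most $3$ from path-length at least $5$, which excludes every factor below $5/3$.
Finally, we approximate tree-breadth within a factor $7/3$ in time $n^{O(\log n)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Context.}
A graph resembles a tree or a path, as a metric space, when it has a tree decomposition or a path decomposition~\cite{RS86} whose bags are small in the shortest-path metric.
Measuring bags by their diameter gives the \emph{tree-length}~\cite{DG07} and the \emph{path-length}. Measuring them by their radius gives the \emph{tree-breadth}~\cite{DK14} and the \emph{path-breadth}~\cite{DKL17}.
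These parameters characterize the graphs that are quasi-isometric to trees and to paths~\cite{BS24,DK25}. They also underlie approximation algorithms for tree spanners, line-distortion and bandwidth~\cite{DK14,DKL17}.
All four are NP-hard to compute~\cite{DLN16,Lok10}, so the question is how well they can be approximated.

\paragraph{Related work.}
To our knowledge, the best published ratios for general graphs all come from the layers of a breadth-first search.

{\it Path-length and path-breadth.}
Dragan, K\"ohler and Leitert~\cite{DKL17} obtain a $2$-approximation of path-length and a $3$-approximation of path-breadth. These are also the ratios reported in the recent study~\cite{DK25}.
Ducoffe, Legay and Nisse~\cite{DLN16} show that recognizing path-length at most two, or path-breadth one, is NP-complete. Hence no ratio below $3/2$, respectively $2$, is possible unless P=NP.
They ask whether ratios $3/2$ and $2$ can be achieved~\cite[Section 3.1]{DLN16}.

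{\it Tree-length and tree-breadth.}
Layering partitions approximate both parameters within a factor $3$~\cite{DG07,DK14}; see also~\cite{Dra25}.
The lower bounds are $3/2$ for tree-length~\cite{Lok10} and $2$ for tree-breadth~\cite{DLN16}.
Closing the gaps between the upper and lower bounds is the last open question of~\cite{DLN16}.

\paragraph{Our contributions.}
We close the gap for path-breadth and narrow it for path-length and tree-breadth.
\begin{itemize}
\item Path-length cannot be approximated within a factor smaller than $5/3$ unless P=NP (Theorem~\ref{thm:pl}). In particular, the ratio $3/2$ asked for in~\cite{DLN16} is out of reach.
\item Path-breadth can be approximated within a factor $2+\eps$ in time $2^{O(1/\eps)}n^{O(1)}$ (Theorem~\ref{thm:pb}). Unless P=NP, the infimum of the ratios achievable in polynomial time is therefore exactly $2$.
\item Tree-breadth can be approximated within a factor $7/3$ in time $n^{O(\log n)}$ (Theorem~\ref{thm:tb}). So beating the factor $3$ is not NP-hard, unless NP has quasi-polynomial algorithms.
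\end{itemize}

As in~\cite{DLN16,Lok10}, our reduction views a decomposition of small length as a solution to a sandwich problem~\cite{GKS95}. It transmits the order of two vertices by the forcing rule of transitive orientations~\cite{Gal67}.
Its starting point is a promise satisfiability problem in the style of~\cite{AGH17,BG21}.

The algorithm for path-breadth builds on an observation of~\cite{DKL17}: a path between the two ends of an optimal decomposition meets every bag, so its vertices can serve as centres at twice the radius.
The difficulty is that the path may move back and forth in the decomposition. We guess these moves approximately, and use balls as separators so that only nearby guesses interact.

For tree-breadth, every optimal bag lies in one of $n$ known balls. Assembling a decomposition from known supersets of its bags is NP-hard in general~\cite{GMS09}.
We show that a recursion by halving, as in Savitch's theorem~\cite{Sav70}, can keep all its separators close to the bags of one fixed optimal decomposition.

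\medskip
Section~\ref{sec:def} fixes the notation. The hardness result is in Section~\ref{sec:hard}, and the two algorithms are in Sections~\ref{sec:pb} and~\ref{sec:tb}. These three sections are independent of each other. Section~\ref{sec:conclusion} lists what remains open.

\section{Definitions and preliminary results}
\label{sec:def}

Graphs are finite, simple and unweighted. The input graph $G=(V,E)$ is connected and has $n\ge2$ vertices.
For a real $r\geq 0$, let $B(v,r)=\{u\in V : \dist(u,v)\le r\}$.
For $A\subseteq V$, the set $N(A)$ consists of the vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$.

\paragraph{Tree decompositions and path decompositions.}
A \emph{tree decomposition} of a graph is a tree $T$ with a \emph{bag} $X_t$ of vertices at each node $t$. Every edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree.
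The bags meeting a connected vertex set then also form a subtree.

If $T$ is a path, we speak of a \emph{path decomposition} $X_1,\dots,X_q$. Equivalently, each vertex receives a nonempty interval of indices, and adjacent vertices receive intersecting intervals.
We say that $u$ is \emph{before} $v$ if the interval of $u$ ends before the interval of $v$ starts.

Empty bags can always be eliminated. In a decomposition of a connected graph without empty bags, adjacent bags intersect.

\paragraph{Length and breadth.}
The \emph{radius} of $X\subseteq V$ is the least $r$ such that $X\subseteq B(c,r)$ for some $c\in V$. The centre $c$ need not belong to $X$.
The \emph{diameter} of $X$ is the largest distance in $G$ between two of its vertices.
The \emph{breadth} and the \emph{length} of a decomposition are the largest radius and the largest diameter of a bag.
We write $pb(G)$ and $pl(G)$ for the minimum breadth and length of a path decomposition, and $tb(G)$ for the minimum breadth of a tree decomposition.

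\medskip
We need the following standard propagation argument (compare the list homomorphism problems in~\cite{FH98}). A \emph{run} of a set of integers is a maximal interval contained in it.

\begin{lemma}
\label{lem:lists}
Given a graph and a list $L(v)\subseteq\{1,\dots,p\}$ for each vertex $v$, one can find in polynomial time nonempty intervals $J_v\subseteq L(v)$ such that $J_u\cap J_v\ne\emptyset$ for every edge $uv$, or decide that there are none.
\end{lemma}

\begin{proof}
Enlarging intervals does no harm, so we look for a solution in which each $J_v$ is a run of $L(v)$.
Start with the leftmost runs. While there is an edge $uv$ such that $J_u$ lies entirely to the left of $J_v$, replace $J_u$ by the next run of $L(u)$. Fail if a required run does not exist.
By induction, no current run is to the right of the run used for the same vertex in any solution. So the procedure fails only if there is no solution.
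\end{proof}

\section{Intractability of path-length}
\label{sec:hard}

\begin{theorem}
\label{thm:pl}
It is NP-hard to distinguish graphs with path-length at most $3$ from graphs with path-length at least $5$.
Hence path-length cannot be approximated within a factor smaller than $5/3$ unless P=NP.
\end{theorem}

\subsection{A promise problem}

We reduce from the following problem. The constants $0$ and $1$ count as two opposite literals.

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}\label{prob:promise}\
\begin{description}
\item[Input:] triples of Boolean literals, each of type I or of type II.
\item[Yes:] some assignment is \emph{strong}: it makes exactly one literal true in each triple of type I, and at least two in each triple of type II.
\item[No:] every assignment makes all three literals of some triple false.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

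\begin{lemma}
\label{lem:promise}
It is NP-hard to distinguish the yes-instances of Problem~\ref{prob:promise} from its no-instances.
\end{lemma}

\begin{proof}
We use the hardness of Label Cover~\cite{ALMSS98,AS98,Raz98}.
An instance is a bipartite graph with sides $U,W$ and a map $\pi_{uw}:\{1,\dots,k\}\to\{1,\dots,k\}$ for each edge $uw$, where $u\in U$.
A labelling $\lambda:U\cup W\to\{1,\dots,k\}$ satisfies $uw$ if $\pi_{uw}(\lambda(u))=\lambda(w)$.
For some constant $k$, it is NP-hard to distinguish instances where some labelling satisfies all edges from those where every labelling satisfies fewer than half of them.

For $u\in U$, take variables $x_{u,a}$ for $1\le a\le k$ and $s_{u,a}$ for $1\le a<k$. Put $s_{u,0}=0$ and $s_{u,k}=1$.
The triples of type I are $(s_{u,a-1},x_{u,a},\bar s_{u,a})$ for $1\le a\le k$.
There is a triple $(\bar x_{u_1,a_1},\bar x_{u_2,a_2},\bar x_{u_3,a_3})$ of type II whenever $u_1,u_2,u_3$ have a common neighbour $w$ for which the three values $\pi_{u_iw}(a_i)$ are distinct.

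If $\lambda$ satisfies all edges, let $x_{u,a}$ be true when $\lambda(u)=a$, and let $s_{u,a}$ be true when $\lambda(u)\le a$. This assignment is strong.

Conversely, suppose that some assignment makes a literal true in every triple.
For each $u$ there is an $a$ with $s_{u,a-1}$ false and $s_{u,a}$ true. Then $x_{u,a}$ is true, and we set $\lambda(u)=a$.
By the triples of type II, each $w\in W$ receives at most two distinct values $\pi_{uw}(\lambda(u))$ from its neighbours. Giving $w$ the more frequent one satisfies at least half of the edges.
\end{proof}

\subsection{From forbidden pairs to distances}

Let $H$ be a graph with a set $\mathcal F$ of \emph{forbidden} pairs of vertices.
In a path decomposition of $H$, call a pair $\{u,v\}$ \emph{stretched} if there are forbidden pairs $\{u,u'\}$ and $\{v',v\}$ such that $u$ is before $u'$, $v'$ is before $v$, and the first bag of $u'$ is not later than the last bag of $v'$.
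The next lemma places the forbidden pairs at distance at least five, provided that stretched pairs can be kept apart.

\begin{lemma}
\label{lem:realize}
Let $H$ be a graph without isolated vertices, and let $\mathcal F\subseteq\mathcal C$ be sets of pairs of distinct vertices of $H$.
Suppose that the pairs of $\mathcal F$ are at distance at least $3$ in $H$, and that no edge of $H$ is in $\mathcal C$.
One can construct in polynomial time a connected graph $G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $pl(G)\le4$, then $H$ has a path decomposition in which no bag contains a pair of $\mathcal F$.
\item If $H$ has a path decomposition in which no bag contains a pair of $\mathcal C$ and every stretched pair is in $\mathcal C$, then $pl(G)\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $H'$ from $H$ by replacing each edge $uv$ with a path $(u,u_v,v_u,v)$. The \emph{owner} of $u$ and of each $u_v$ is $u$.
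Two distinct vertices $x,y$ of $H'$ are \emph{linked} if no owner of a vertex in $N_{H'}[x]$ forms a pair of $\mathcal C$ with an owner of a vertex in $N_{H'}[y]$.
Adjacent vertices are linked, so every vertex is linked to some other vertex.
We obtain $G$ from $H'$ as follows.
\begin{itemize}
\item For every linked pair $\{x,y\}$, add a path $(x,a_{xy},a_{yx},y)$. Let $A_x$ be the nonempty set of all vertices $a_{xy}$.
\item For every set $\{x,y\}$ of one or two vertices of $H'$ whose owners do not form a forbidden pair, add a vertex $q_{xy}$ adjacent to all of $A_x\cup A_y$. Make these vertices a clique $Q$.
\end{itemize}

(i) Let $x,y$ be vertices of $H'$ whose owners form a forbidden pair. We claim that $\dist_G(x,y)\ge5$.
A path of length at most $4$ inside $H'$ would put their owners at distance at most $2$ in $H$.
A path that leaves $H'$ needs at least three edges to come back. With exactly three edges it joins a linked pair, and the definition of linked pairs excludes this even with one more edge of $H'$.
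With four edges it goes through $A_x$, $Q$ and $A_y$, which needs the missing vertex $q_{xy}$. This proves the claim.

Take a path decomposition of $G$ of length at most $4$. Give each vertex $u$ of $H$ the interval of bags that meet the connected set of vertices owned by $u$. By the claim, this is a decomposition as required.

(ii) In the given decomposition of $H$, insert between any two consecutive bags their intersection. The first and last bags of all vertices are original bags, so their indices have the same parity.
For each edge $uv$, put $u_v$ and $v_u$ in one bag containing $u$ and $v$. We get a path decomposition of $H'$ in which any two vertices of a bag are linked.

For a vertex $u$ of $H$, let $J_u$ be the maximal interval of bags that includes all bags of $u$ and in which no forbidden partner of $u$ appears.
For each $x$ with owner $u$, put $A_x$ in all bags of $J_u$. Put $Q$ in every bag.

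Only the edges $a_{xy}a_{yx}$ could fail to lie in a bag. Let $u,v$ be the owners of $x,y$, and suppose that $J_u$ ends before $J_v$ starts.
The bag following $J_u$ is the first bag of a forbidden partner $u'$ of $u$; let $i$ be its index.
The bag preceding $J_v$ is the last bag of a forbidden partner $v'$ of $v$; let $j$ be its index.
Then $i\le j+1$, so $i\le j$ by parity. Thus $\{u,v\}$ is stretched and belongs to $\mathcal C$, although $x,y$ are linked.
This contradiction shows that we have a path decomposition of $G$.

It remains to bound the distances within a bag.
Two vertices of $H'$ in a bag are linked, hence at distance at most $3$.
The clique $Q$ dominates all vertices outside $H'$, so these are pairwise at distance at most $3$.
Every vertex of $H'$ is within distance $3$ of every vertex of $Q$.
Finally, let $x\in V(H')$ and $a\in A_y$ share a bag. This bag contains the owner of $x$, so by the definition of the intervals $J_u$ the owners of $x$ and $y$ do not form a forbidden pair. Hence $q_{xy}$ exists and $\dist_G(x,a)\le3$.
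\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:pl}]
Take an instance of Problem~\ref{prob:promise}.
For each triple $(\ell_1,\ell_2,\ell_3)$ of type I, create a directed triangle whose arcs are labelled $\ell_1,\ell_2,\ell_3$.
For each triple of type II, create a directed hexagon whose arcs are labelled $\ell_1,0,\ell_2,0,\ell_3,0$ in cyclic order.
These cycles are disjoint, and we number them arbitrarily.

The graph $H$ contains the vertices of the cycles, but not their arcs. It also has one vertex for each literal that is a label or the negation of a label.
For each arc $xy$ with label $\ell$, add the two paths
\[
(x,\alpha_x,\ell)\qquad\text{and}\qquad(y,\beta_y,\gamma_y,\delta_y,\bar\ell),
\]
whose internal vertices are new. Forbid the seven pairs
\begin{equation}
\label{eq:chain}
\{x,y\},\ \{x,\beta_y\},\ \{x,\gamma_y\},\ \{\alpha_x,\gamma_y\},\ \{\ell,\gamma_y\},\ \{\ell,\delta_y\},\ \{\ell,\bar\ell\}.
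\end{equation}
The two vertices of a forbidden pair are non-adjacent and have no common neighbour.

For cycle vertices $x,y$, write $x\ll y$ if $y$ is on a later cycle than $x$, or $y$ is the second successor of $x$ on its cycle, or $x$ is on a hexagon and $y$ is its third successor.
Let $\mathcal C$ consist of the forbidden pairs together with $\{x,y\}$, $\{x,\beta_y\}$ and $\{x,\gamma_y\}$ for all $x\ll y$.
No edge of $H$ is in $\mathcal C$. Let $G$ be the graph given by Lemma~\ref{lem:realize}.

\medskip
\emph{Suppose that $pl(G)\le4$.}
Take the decomposition of $H$ given by Lemma~\ref{lem:realize}(i), and declare a literal $\ell$ false if it is before $\bar\ell$. Reversing the decomposition if necessary, we may assume that $0$ is false.

In~\eqref{eq:chain}, each pair is obtained from the previous one by replacing one vertex with a neighbour. Such a step cannot change the order of the pair.
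So for an arc $xy$, the vertex $x$ is before $y$ exactly when the label is false.
Since the relation ``before'' is acyclic, every cycle has a true label. The instance is therefore not a no-instance.

\medskip
\emph{Suppose that there is a strong assignment.}
Call an arc \emph{forward} if its label is false, and \emph{backward} otherwise. No two consecutive arcs are backward.
A cycle vertex is a \emph{source} if its incoming arc is backward, a \emph{sink} if its outgoing arc is backward, and a \emph{middle} otherwise.
Each triangle has exactly one middle. Each hexagon has no middle, or has exactly two and they are consecutive.

Create the following bags, in this order:
\[
L,\quad\text{one bag per source},\quad\text{one bag per middle},\quad P,\quad\text{one bag per sink},\quad R.
\]
Middles are ordered by cycle number, and the two middles of a hexagon are ordered along the arc between them.
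Each cycle vertex lies only in its own bag. False literals lie in $L$ and true literals in $R$.
For an arc $xy$ with label $\ell$:
\begin{itemize}
\item $\gamma_y$ lies in $P$ if $y$ is a middle, and in the bag of $y$ otherwise;
\item $\alpha_x$ lies in all bags from that of $x$ to that of $\ell$;
\item $\beta_y$ lies in all bags from that of $y$ to that of $\gamma_y$;
\item $\delta_y$ lies in all bags from that of $\gamma_y$ to that of $\bar\ell$.
\end{itemize}
This is a path decomposition of $H$. We check the two conditions of Lemma~\ref{lem:realize}(ii).

If $xy$ is forward, then $x$ is before $y$. The path from $x$ to $\ell$ uses no bag after that of $x$, and the path from $y$ to $\bar\ell$ uses no bag before that of $y$.
If $xy$ is backward, then $y$ is a source and $x$ is a sink, and the two paths are separated in the opposite order.
So no bag contains a forbidden pair.

Now suppose that the bag of a cycle vertex $x$ contains $y$, $\beta_y$ or $\gamma_y$. Then either $y=x$, or both are middles and $y$ is the earlier one.
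In the second case $y$ is on an earlier cycle, or $y$ is the fifth successor of $x$ on a hexagon.
In no case is $x\ll y$. So no bag contains a pair of $\mathcal C$.

Finally, let $\{u,v\}$ be stretched, with witnesses $u',v'$.
The later vertex of a forbidden pair appears neither in $L$ nor in the bag of a source, and the earlier vertex appears only before $P$.
Hence the first bag of $u'$ and the last bag of $v'$ are both bags of middles.
By~\eqref{eq:chain}, there is a forward arc $xy$ such that $y$ is a middle, $u'\in\{y,\beta_y\}$ and $u=x$.
Likewise, there is a forward arc $x'y'$ such that $x'$ is a middle, $v'\in\{x',\alpha_{x'}\}$ and $v\in\{y',\beta_{y'},\gamma_{y'}\}$.
The bag of $y$ is not later than the bag of $x'$. So $x'$ is on a later cycle than $y$, or $x'=y$, or $yx'$ is an arc of a hexagon.
In all three cases $x\ll y'$, and thus $\{u,v\}\in\mathcal C$.

Therefore $pl(G)\le3$. The theorem follows from Lemma~\ref{lem:promise}.
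\end{proof}

\section{Algorithm for path-breadth}
\label{sec:pb}

\begin{theorem}
\label{thm:pb}
Given $G$ and $0<\eps\le1$, one can compute in time $2^{O(1/\eps)}n^{O(1)}$ a path decomposition of breadth at most $2\,pb(G)+\lfloor\eps\cdot pb(G)\rfloor$.
\end{theorem}

Taking $\eps$ of order $1/\log n$, and using the lower bound of~\cite{DLN16}, we obtain the threshold.

\begin{corollary}
Path-breadth can be approximated in polynomial time within a factor $2+O(1/\log n)$, and within a factor $2$ when it is $O(\log n)$.
No constant factor below $2$ is possible unless P=NP.
\end{corollary}

\subsection{The algorithm}

Fix an integer $\rho\ge1$ and a vertex $s$. Put $r=\lfloor\eps\rho\rfloor$ and $R=2\rho+r$.
The \emph{level} of a vertex is its distance from $s$. We also fix one shortest path for each ordered pair of vertices.

The algorithm searches for the sequence of centres of a decomposition. Once the centres are known, Lemma~\ref{lem:lists} provides the bags.

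A \emph{route} is a walk of length at most $20\rho$ formed by at most five of the fixed shortest paths.
On each of these paths, mark the first vertex, every $(2r+1)$-th vertex after it, and the last vertex. List the marks in order, so that a common end of two paths is listed twice.
A \emph{segment} is a subsequence of this list that keeps the first term.
Since $2r+1\ge\eps\rho$, a route has at most $20/\eps+10$ marks. So there are $2^{O(1/\eps)}n^6$ segments.

\begin{definition}
\label{def:plan}
A \emph{plan} consists of balls $B_j=B(c_j,\rho)$ and segments $\sigma_j$, for $0\le j\le m$, such that:
\begin{enumerate}[label=(P\arabic*)]
\item all levels in $B_j$ belong to $[(10j-2)\rho,(10j+4)\rho]$;
\item $B_j$ meets every path from a vertex of level less than $10j\rho$ to a vertex of level more than $(10j+4)\rho$;
\item the first term of $\sigma_j$ belongs to $B_j$;
\item no vertex has level more than $(10m+12)\rho$.
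\end{enumerate}
\end{definition}

By (P1), distinct balls of a plan are disjoint and non-adjacent.
Let $z_1,\dots,z_p$ be the concatenation of $\sigma_0,\dots,\sigma_m$.
For a vertex $v$ outside the balls, put $L(v)=\{i:\dist(v,z_i)\le R\}$.
For $v\in B_j$, let $L(v)$ be the run of $\{i:\dist(v,z_i)\le R\}$ that contains the first position of $\sigma_j$. This run exists by (P3).

The plan is \emph{feasible} if the problem of Lemma~\ref{lem:lists} has a solution for these lists.
A solution is a path decomposition whose $i$-th bag lies in $B(z_i,R)$.

For $\rho=1,2,\dots$ and for every $s\in V$, the algorithm searches for a feasible plan. It returns the first decomposition that it finds.

\subsection{Correctness}

Let $X_1,\dots,X_q$ be a path decomposition of $G$ of breadth at most $\rho$, without empty bags. Its bags have diameter at most $2\rho$.

\begin{lemma}
\label{lem:cover}
Let $a\le b$. Let $w_1,\dots,w_k$ be vertices with $w_1\in X_a$, $w_k\in X_b$ and $\dist(w_i,w_{i+1})\le2r+1$ for all $i$.
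There are a subsequence $y_1,\dots,y_l$ with $y_1=w_1$, and indices $a=\tau_0\le\tau_1\le\dots\le\tau_l=b$, such that $X_t\subseteq B(y_i,R)$ whenever $\tau_{i-1}\le t\le\tau_i$.
\end{lemma}

\begin{proof}
Let $I_i$ be the interval of bags that meet $B(w_i,r)$. All these bags lie in $B(w_i,R)$.
The balls $B(w_i,r)$ and $B(w_{i+1},r)$ intersect or are joined by an edge, so $I_i\cap I_{i+1}\ne\emptyset$.

Keep $w_1$. Then keep each $w_i$ whose interval ends strictly later than all previous intervals, and stop as soon as a kept interval reaches $b$.
Let $\tau_1,\dots,\tau_l$ be the right ends of the kept intervals, with the last one replaced by $b$.
If $w_i$ is kept and $i>1$, then $I_i$ meets $I_{i-1}$, which ends no later than the previous kept interval. So $I_i$ contains the right end of that interval, as required.
\end{proof}

\begin{lemma}
\label{lem:plan-exists}
If $s\in X_1$, there is a feasible plan.
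\end{lemma}

\begin{proof}
Let $h(t)=\dist(s,X_t)$. The function $h$ is non-decreasing, and the levels in $X_t$ lie in $[h(t),h(t)+2\rho]$. As consecutive bags intersect, $h(t+1)\le h(t)+2\rho$.
If $u\in X_a$ and $v\in X_b$ with $a\le b$, a shortest path from $s$ to $v$ meets $X_a$. Hence
\begin{equation}
\label{eq:dist}
\dist(u,v)\le h(b)-h(a)+4\rho .
\end{equation}

\emph{The balls.}
Put $m=\lfloor h(q)/(10\rho)\rfloor$, which gives (P4).
For $0\le j\le m$, let $t_j$ be the first index with $h(t_j)\ge10j\rho$. Then $t_0=1$ and $h(t_j)<(10j+2)\rho$.
Choose a ball $B_j=B(c_j,\rho)$ containing $X_{t_j}$. Its levels are within $2\rho$ of $h(t_j)$, which gives (P1).
Vertices of level less than $10j\rho$ appear only before $t_j$, and vertices of level more than $(10j+4)\rho$ appear only after $t_j$. This gives (P2).

Let $[a_j,b_j]$ be the interval of bags that meet $B_j$. On this interval $h$ takes values in $[(10j-4)\rho,(10j+4)\rho]$. Therefore $a_j\le t_j\le b_j<a_{j+1}$.

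\emph{The segments.}
For $j<m$, take a route made of three parts.
\begin{enumerate}
\item The first goes from a vertex of $X_{t_j}$, through $c_j$, to a vertex of $B_j\cap X_{b_j}$.
\item The second continues along a shortest path to a vertex of $B_{j+1}\cap X_{a_{j+1}}$.
\item The third continues through $c_{j+1}$ to a vertex of $X_{t_{j+1}}$.
\end{enumerate}
For $j=m$, the second part ends in $X_q$ and there is no third part.
The first and third parts have length at most $2\rho$ and stay inside $B_j$ and $B_{j+1}$, respectively. By~\eqref{eq:dist}, the second has length at most $16\rho$.

Apply Lemma~\ref{lem:cover} to the marks of the three parts, with the intervals $[t_j,b_j]$, $[b_j,a_{j+1}]$ and $[a_{j+1},t_{j+1}]$. For $j=m$ use $[t_m,b_m]$ and $[b_m,q]$.
The resulting subsequences together form a segment $\sigma_j$, and (P3) holds.

\emph{Feasibility.}
Each position $i$ of the concatenated sequence now has a range of bags contained in $B(z_i,R)$. These ranges follow one another and cover $[1,q]$.
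Let $J_v$ be the set of positions whose range includes a bag containing $v$.
Then $J_v$ is a nonempty interval, adjacent vertices have intersecting intervals, and $\dist(v,z_i)\le R$ for $i\in J_v$.

It remains to check that $J_v\subseteq L(v)$ when $v\in B_j$.
Consider the positions that come from the third part of $\sigma_{j-1}$ (if $j>0$) and from the first part of $\sigma_j$. They are consecutive and include the first position of $\sigma_j$.
Their centres belong to $B_j$, so they are within distance $2\rho$ of $v$. Thus all these positions are in the run $L(v)$.
Their ranges cover $[a_j,b_j]$, so one of them is in $J_v$. Hence $J_v\subseteq L(v)$.
\end{proof}

\subsection{Complexity}

\begin{lemma}
\label{lem:plan-find}
For given $\rho$ and $s$, one can find a feasible plan, or decide that there is none, in time $2^{O(1/\eps)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Try each $m\le n$ that satisfies (P4). For each $j$, list the $2^{O(1/\eps)}n^{O(1)}$ pairs $(c_j,\sigma_j)$ that satisfy (P1)--(P3).
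We show that feasibility is a conjunction of conditions, each involving at most nine consecutive pairs.

A vertex of a ball has a single run in its list, so we may give it the whole run. This takes care of all edges inside the balls.
Hence a plan is feasible if and only if the list problem on $G[N[D]]$ has a solution for each component $D$ of $G\setminus\bigcup_jB_j$.

Define the \emph{rank} of a vertex set as the largest $j\le m$ such that all its levels are at least $10j\rho$. Put $B_{m+1}=\emptyset$.
By (P2) and (P4), a connected set of rank $j$ that avoids $B_{j+1}$ has all its levels in $[10j\rho,(10j+14)\rho]$.
By (P1), such a set is disjoint from, and non-adjacent to, every ball other than $B_j$ and $B_{j+1}$.
So the components $D$ of rank $j$ are exactly the components of $G\setminus(B_j\cup B_{j+1})$ of rank $j$. For each of them, the levels in $N[D]$ lie in $[(10j-2)\rho,(10j+14)\rho]$.

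Every term of $\sigma_i$ is within distance $20\rho$ of $B_i$, and $R\le3\rho$.
A vertex whose list contains a position of $\sigma_i$ therefore has its level in $[(10i-25)\rho,(10i+27)\rho]$.
It follows that the lists in $N[D]$ only involve segments $\sigma_i$ with $|i-j|\le4$.

Thus all components of rank $j$ can be tested, by Lemma~\ref{lem:lists}, from the pairs with indices $j-4,\dots,j+4$ alone.
Dynamic programming over $j$, with nine consecutive pairs as a state, finds a plan that passes all the tests if one exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pb}]
By Lemma~\ref{lem:plan-exists}, the algorithm stops with some $\rho\le pb(G)$. Its output has breadth at most $2\rho+\lfloor\eps\rho\rfloor$. Lemma~\ref{lem:plan-find} gives the running time.
\end{proof}

\section{Algorithm for tree-breadth}
\label{sec:tb}

\begin{theorem}
\label{thm:tb}
A tree decomposition of $G$ of breadth at most $\frac73\,tb(G)$ can be computed in time $n^{O(\log n)}$.
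\end{theorem}

Fix an integer $\rho\ge1$. In this section we write $B(c)$ for $B(c,\rho)$, and $B(I)$ for $\bigcup_{c\in I}B(c)$ when $I\subseteq V$.

\subsection{The algorithm}

A \emph{piece} is a pair $(C,K)$ with $K\subseteq C\subseteq V$. Its \emph{size} is $|C\setminus K|$.
A \emph{solution} of the piece is a tree decomposition of $G[N[C]\setminus K]$ in which every bag has radius at most $7\rho/3$ in $G$, some bag contains $N(C)$, and some bag contains $N(K)$.
We want a solution of $(V,\emptyset)$.

Each piece comes with a set $\Lambda$ of previously guessed vertices such that
\begin{equation}
\label{eq:lambda}
N(C)\cup N(K)\subseteq B(\Lambda).
\end{equation}
Initially $\Lambda=\emptyset$. There are two ways to draw a new boundary inside a piece $(C,K)$.
\begin{itemize}
\item Let $A\subseteq C$ and $c\in V$. The set $\up(A,c)$ is obtained from $A$ by repeatedly adding neighbours that lie in $C\setminus B(c)$. It satisfies $N(\up(A,c))\subseteq N(C)\cup B(c)$.
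\item Let $c\in V$ and $I\subseteq\Lambda$. Put
\[
Y=B(c)\cup\Bigl(N(C)\cap\bigl(B(c,5\rho/3)\cup B(I)\bigr)\Bigr).
\]
Let $O$ be the union of the components of $G[N[C]\setminus(Y\cup N[K])]$ that meet $N(C)$. Define $\down(c,I)=C\setminus N[O]$.
\end{itemize}
The set $M=\down(c,I)$ contains $K$, because $O$ avoids $N[K]$.
A vertex of $N(M)$ is not in $O$ but belongs to $N(C)\cup N(O)$. Hence
\begin{equation}
\label{eq:down}
N(M)\subseteq Y\cup N(K).
\end{equation}

A \emph{move} chooses $c,c'\in V$ and $I,I'\subseteq\Lambda$, and replaces the piece by its children. Each child receives the set $\Lambda\cup\{c,c'\}$. There are two kinds of moves.

\begin{description}
\item[Split.] The children are $(C,A')$, $(A',A)$ and $(A,K)$, where one of the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item $A\in\{K,\up(K,c)\}$ and $A'\in\{C,\up(A,c')\}$.
\item $A=M\cap M'$ and $A'=M\cup M'$, with $M\in\{C,\down(c,I)\}$ and $M'\in\{K,\down(c',I')\}$.
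\item $K=\emptyset$ and $A=A'=\up(W,c')$ for a component $W$ of $G[C\setminus B(c)]$.
\end{enumerate}
\item[Close.] Take $Z=\emptyset$. If $K=\emptyset$, one may instead take $Z=C\cap B(c)\cap B(c')$.
The move is allowed if $N(C)\cup N(K)\cup Z$ has radius at most $7\rho/3$.
The children are the pieces $(W,\emptyset)$ for the components $W$ of $G[C\setminus(N[K]\cup Z)]$.
\end{description}

All moves preserve~\eqref{eq:lambda}.
The algorithm tries all moves recursively, up to depth $8\lfloor\log_2n\rfloor+9$. A call succeeds if all the children of some move succeed, and then it combines their solutions.

\subsection{Correctness}

\begin{lemma}
\label{lem:glue}
Solutions of the children of a move can be combined into a solution of the parent.
\end{lemma}

\begin{proof}
Let $K\subseteq M\subseteq C$. The sets $N[C]\setminus M$ and $N[M]\setminus K$ cover all vertices and edges of $G[N[C]\setminus K]$, and their intersection is $N(M)$.
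So solutions of $(C,M)$ and $(M,K)$ can be joined at two bags containing $N(M)$. Doing this twice handles a split.

For a closing move, create the bag $N(C)\cup N(K)\cup Z$. It contains $N(W)$ for every child $(W,\emptyset)$. Join it to a bag containing $N(W)$ in the solution of each child.
\end{proof}

From now on, fix a tree decomposition $(T,(X_x))$ of $G$ without empty bags, and vertices $c_x$ with $X_x\subseteq B(c_x)$. We show that the algorithm succeeds.

\subsubsection{Boundaries near an optimal decomposition}

For an oriented edge $f=xy$ of $T$, put $S_f=X_x\cap X_y$.
Let $L_f$ be the set of vertices that appear only in bags on the side of $y$. Define $U_f$ in the same way for the side of $x$.
Then $(U_f,S_f,L_f)$ partitions $V$, and no edge joins $U_f$ to $L_f$. Along an oriented path of $T$, the sets $L_f$ decrease.
Writing $d_f(v)=\dist(v,S_f)$, we have
\begin{equation}
\label{eq:cross}
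d_f(u)+d_f(v)\le\dist(u,v)\qquad\text{unless }u,v\in U_f\text{ or }u,v\in L_f .
\end{equation}

A set is \emph{near} a node $x$ if all its vertices are within distance $4\rho/3$ of $X_x$. It is \emph{near} an edge $f$ if all its vertices are within distance $4\rho/3$ of $S_f$.
A set near an edge is near both of its ends, and a set near a node has radius at most $7\rho/3$.

We say that $x$ \emph{points to} its neighbour $y$, and that the oriented edge $xy$ is \emph{steep}, if $c_x\in L_{xy}$ and $d_{xy}(c_x)>\rho/3$. A node points to at most one neighbour.
We use two consequences of~\eqref{eq:cross}.
\begin{enumerate}[label=(F\arabic*)]
\item If $v\notin U_f$ is near a node on the tail side of $f$, then $v$ is near $f$. The same holds if $v\notin L_f$ is near a node on the head side.
\item A vertex $v\in B(c_x)$ is near $x$, unless $x$ points to some $y$ and $v\in L_{xy}$.
\end{enumerate}
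To see (F2), note that it is clear when $\dist(c_x,X_x)\le\rho/3$. Otherwise $x$ points to some $y$, and~\eqref{eq:cross} gives $d_{xy}(v)\le\rho$ for $v\notin L_{xy}$.

\begin{lemma}
\label{lem:up}
Let $N(C)$ be near a node on the tail side of $f$, and let $A\subseteq C\cap L_f$.
Let $c$ be a vertex with $S_f\subseteq B(c)$, and suppose that $c\notin L_f$ or $d_f(c)\le\rho/3$.
Then $M=\up(A,c)$ is contained in $L_f$, and $N(M)$ is near $f$.
\end{lemma}

\begin{proof}
No vertex of $S_f$ is ever added, so $M\subseteq L_f$ and $N(M)\subseteq L_f\cup S_f$.
Let $v\in N(M)\cap L_f$. If $v\in N(C)$, apply (F1).
Otherwise $v\in B(c)$. Then $d_f(v)\le\rho$ by~\eqref{eq:cross} if $c\notin L_f$, and $d_f(v)\le\rho+d_f(c)\le4\rho/3$ in the remaining case.
\end{proof}

Lemma~\ref{lem:up} applies with $c=c_x$ to every edge $xy$ that is not steep. Steep edges are handled from the other side.

\begin{lemma}
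\label{lem:down}
Let $f=xy$ be steep. Suppose that $N(C)$ is near a node on the tail side of $f$, and that $N(K)$ is near a node on the head side.
Then for some $I\subseteq\Lambda$ the set $M=\down(c_x,I)$ contains $C\cap L_f$, and $N(M)$ is near $f$.
\end{lemma}

\begin{proof}
Let $I=\{c\in\Lambda: c\notin U_f\text{ or }d_f(c)\le\rho/3\}$, and let $Y$ and $O$ be as in the definition of $\down(c_x,I)$.

We first show that $N(C)\cap L_f\subseteq Y$. By~\eqref{eq:lambda}, a vertex $v$ of this set lies in $B(c)$ for some $c\in\Lambda$. If $c\in I$, then $v\in Y$.
Otherwise~\eqref{eq:cross} gives $d_f(v)<2\rho/3$. Then $\dist(v,c_x)<5\rho/3$, and again $v\in Y$.

Since also $S_f\subseteq Y$, we get $O\subseteq U_f$. Thus $N[O]$ avoids $L_f$, and $C\cap L_f\subseteq M$.

Now let $v\in N(M)\setminus S_f$. If $v\in L_f$, then $v\in N(C)$ and (F1) applies.
If $v\in U_f$, then by~\eqref{eq:down} there are three cases.
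\begin{itemize}
\item If $v\in N(K)$, then (F1) applies.
\item If $v\in B(c_x,5\rho/3)$, then~\eqref{eq:cross} gives $d_f(v)\le5\rho/3-d_f(c_x)<4\rho/3$.
\item If $v\in B(c)$ with $c\in I$, then $d_f(v)\le\rho$ when $c\notin U_f$, and $d_f(v)\le\rho+\rho/3$ otherwise.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Halving a piece}

\begin{definition}
A piece $(C,K)$ is \emph{valid} for a pair of nodes $(s,t)$ if $N(C)$ is near $s$, $N(K)$ is near $t$, and the oriented path from $s$ to $t$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $K\subseteq L_f$ for each of its edges $f$;
\item all its edges are steep.
\end{enumerate}
A piece is \emph{valid} if it is valid for some pair of nodes.
\end{definition}

In particular, $(C,\emptyset)$ and $(C,C)$ are valid whenever $N(C)$ is near some node.
If the new bag of a closing move is near a node, then the move is allowed and all its children are valid.

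\begin{lemma}
\label{lem:two}
A valid piece of size $h\ge1$ can be reduced, by moves of depth at most $3$, to valid pieces that have size at most $h/2$ or have the form $(W,\emptyset)$ with $|W|\le h$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_q$ be the path from $s$ to $t$, and let $f_i=x_{i-1}x_i$. Put $M_0=C$ and $M_{q+1}=K$.

Suppose first that (a) holds. For each edge $f_i$ that is not steep, put $M_i=\up(K,c_{x_{i-1}})$.
Among the sets defined so far, choose two consecutive ones $M_i,M_j$, with $i<j$, such that $|M_i\setminus K|>h/2\ge|M_j\setminus K|$.
Apply (S1) with $A=M_j$. Take $A'=C$ if $i=0$, and $A'=\up(A,c_{x_{i-1}})\supseteq M_i$ otherwise.
By Lemma~\ref{lem:up}, the pieces $(C,A')$ and $(A,K)$ are valid for $(x_0,x_i)$ and $(x_{j-1},x_q)$, by condition (a). Both have size at most $h/2$.
The piece $(A',A)$ is valid for $(x_i,x_{j-1})$ by condition (b).

So, after at most one move, we may assume that (b) holds and that the size exceeds $h/2$.
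For $1\le i\le q$, let $M_i$ be the set given by Lemma~\ref{lem:down} for $f_i$. Let $i$ be the largest index with $|M_i\setminus K|>h/2$.
Apply (S2) to $M_i$ and $M_{i+1}$. The sets $N(A)$ and $N(A')$ are contained in $N(M_i)\cup N(M_{i+1})$, so they are near $x_i$.
Hence $(C,A')$ and $(A,K)$ are valid by condition (b), and they have size at most $h/2$.
Finally, close $(A',A)$ with $Z=\emptyset$.
\end{proof}

\begin{lemma}
\label{lem:one}
A valid piece $(C,\emptyset)$ of size $h\ge1$ can be reduced, by moves of depth at most $5$, to valid pieces of size at most $h/2$.
\end{lemma}

\begin{proof}
Call a subset of $C$ \emph{big} if it has more than $h/2$ vertices. Two disjoint sets cannot both be big.
So we can choose a node $g$ such that $C\cap L_f$ is not big for any edge $f$ oriented away from $g$.

A node $x$ is \emph{heavy} for $C'\subseteq C$ if $G[C'\setminus B(c_x)]$ has a big component.
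This component avoids $X_x$. Hence $x\neq g$, and the component lies in $L_{xy}$, where $y$ is the neighbour of $x$ towards $g$.
A node that is heavy for $C'$ is heavy for $C$.

In each phase below at most one child has size more than $h/2$. We continue with that child, and stop if there is none.

\medskip
\emph{Phase 1.}
Let $N(C)$ be near $s$. Suppose that the oriented path from $s$ to $g$ has an edge $xy$ that is not steep and whose tail $x$ is heavy for $C$. Take the last such edge, and let $C_1$ be the big component of $G[C\setminus B(c_x)]$.
Since $C_1=\up(C_1,c_x)$, we can apply (S3). By Lemma~\ref{lem:up}, all children are valid and $N(C_1)$ is near $y$. We continue with $(C_1,\emptyset)$ and replace $s$ by $y$.
If there is no such edge, put $C_1=C$.

In both cases $N(C_1)$ is near $s$, and
\begin{equation}
\label{eq:points}
\text{every node between $s$ and $g$, inclusive, that is heavy for $C$ points towards $g$.}
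\end{equation}

\emph{Phase 2.}
Let $s=x_0,x_1,\dots,x_q$ be the maximal path of steep edges starting at $s$, and let $f_i=x_{i-1}x_i$. The node $x_q$ points to $x_{q-1}$ or to no node.
We reduce to a piece $(C_2,\emptyset)$ and a node $x_k$ such that
\begin{equation}
\label{eq:settled}
N(C_2)\text{ is near }x_k,\quad\text{and }C_2\cap L_{x_ky}=\emptyset\text{ if $x_k$ points to $y$.}
\end{equation}
If $q=0$, take $C_2=C_1$ and $k=0$.
Otherwise put $M_0=C_1$, and for $1\le i\le q$ let $M_i$ be the set given by Lemma~\ref{lem:down} for $(C_1,\emptyset)$ and $f_i$. Let $i$ be the largest index such that $M_i$ is big.
\begin{itemize}
\item Suppose that $i<q$. As in Lemma~\ref{lem:two}, apply (S2) to $M_i,M_{i+1}$ and close $(A',A)$.
Both $M_i$ and $M_{i+1}$ contain $C_1\cap L_{f_{i+1}}$, so $A'\setminus A$ avoids $L_{f_{i+1}}$. A big child $C_2$ therefore satisfies~\eqref{eq:settled} with $k=i$.
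\item Suppose that $i=q$. Apply (S2) with $M=M'=M_q$. All children are valid, and we continue with $(M_q,\emptyset)$. If $x_q$ points to no node, take $C_2=M_q$ and $k=q$.

Otherwise $c_{x_{q-1}}\in L_{f_q}$ and $c_{x_q}\in U_{f_q}$. Close with $Z=M_q\cap B(c_{x_{q-1}})\cap B(c_{x_q})$.
By~\eqref{eq:cross}, the new bag is near $f_q$. Since $Z\supseteq M_q\cap S_{f_q}$, a big child $C_2$ lies in $L_{f_q}$ or in $U_{f_q}$.
It satisfies~\eqref{eq:settled} with $k=q$ in the first case, and with $k=q-1$ in the second.
\end{itemize}

\emph{Phase 3.}
If $x_k$ is not heavy for $C_2$, close with $Z=C_2\cap B(c_{x_k})$. The new bag is near $x_k$ by~\eqref{eq:settled} and (F2), and no child is big.

Suppose now that $x_k$ is heavy for $C_2$. Let $x_j$ be the last of $x_0,\dots,x_q$ that lies on the path from $s$ to $g$.
By~\eqref{eq:points} and the maximality of the steep path, $x_j$ is not heavy for $C$, so $k\ne j$.
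If $k<j$, then $x_k$ points towards $g$, and by~\eqref{eq:settled} it is not heavy for $C_2$. Hence $k>j$.

Let $l$ be the largest index with $j\le l<k$ such that $x_l$ is not heavy for $C_2$. The edge $f=x_{l+1}x_l$ is oriented towards $g$, so the big component $W$ of $G[C_2\setminus B(c_{x_{l+1}})]$ lies in $L_f$.
Since $x_l$ points to $x_{l+1}$, we have $c_{x_l}\in U_f$.
Apply (S3) with $A=\up(W,c_{x_l})$. By Lemma~\ref{lem:up}, $A\subseteq L_f$ and $N(A)$ is near $f$, so all children are valid.
Finally, close $(A,\emptyset)$ with $Z=A\cap B(c_{x_l})$. The new bag is near $x_l$ by (F2), and no child is big because $x_l$ is not heavy for $C_2$.

The three phases have depth at most $1$, $2$ and $2$.
\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:tb}]
Run the algorithm for $\rho=1,2,\dots$ until it succeeds. By Lemma~\ref{lem:glue}, its output has breadth at most $7\rho/3$.

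Let $\rho=tb(G)$. The piece $(V,\emptyset)$ is valid. By Lemmas~\ref{lem:two} and~\ref{lem:one}, moves of depth at most $8$ reduce any valid piece to valid pieces of at most half its size.
A valid piece of size zero is solved by one closing move without children. So the algorithm succeeds within depth $8\lfloor\log_2n\rfloor+9$.

Every call has $|\Lambda|=O(\log n)$, so $\Lambda$ has $n^{O(1)}$ subsets. Each call therefore tries $n^{O(1)}$ moves, each computable in polynomial time and with $O(n)$ children. The total time is $n^{O(\log n)}$.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

The two lower bounds of~\cite{DLN16} for path decompositions behave differently. The factor $2$ is the approximation threshold of path-breadth, while the factor $3/2$ for path-length can be raised to $5/3$.

We have not determined the thresholds of the other parameters.
For path-length the threshold lies between $5/3$ and $2$.
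For tree-breadth it lies between $2$ and $7/3$ if quasi-polynomial time is allowed (and NP has no quasi-polynomial algorithms). Our algorithm does not improve on the factor $3$ in polynomial time, and it would be interesting to do so.
We have not addressed tree-length.

For path-breadth, two finer questions remain. Can the ratio $2$ itself be attained in polynomial time for all values of the parameter?
Moreover, the lower bound comes from graphs of path-breadth one. Is a ratio below $2$ possible if an additive constant is allowed?

\end{document}
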